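\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}

\title[Uniform positivity from quadratic decay]
{A short proof of uniform positive scalar curvature from supercritical
quadratic decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M^n,g)$, $n\ge3$, be a complete open manifold of positive scalar
curvature, and let $r$ be the distance from a point. Wang and Zhu showed that
$M$ carries a complete metric of uniformly positive scalar curvature whenever
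$\liminf_{r\to\infty}r^2R_g>(n-1)/n$. We give a short proof of their theorem
in full generality. The new metric is an explicit conformal multiple of the
metric of a graph with prescribed mean curvature in the ordinary product
$M\times\R$. No weighted geometry is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

An open manifold may carry a complete metric of positive scalar curvature and
yet none whose scalar curvature is bounded away from zero. This cannot happen
if the curvature of the given metric decays slowly enough. To measure the
decay, fix a point $o$ of a complete connected noncompact manifold $(M,g)$,
put $r=d_g(o,\cdot)$, and set
\[
 \mathcal C_\infty(g)=\liminf_{r(x)\to\infty}r(x)^2R_g(x).
\]
The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[Wang--Zhu \cite{WZ2}]\label{thm:main}
Suppose that $(M^n,g)$ is a smooth, connected, complete, noncompact Riemannian
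manifold with empty boundary, that $n\ge3$, and that
\[
 R_g>0\quad\text{on }M,\qquad \mathcal C_\infty(g)>\frac{n-1}{n}.
\]
Then there is a smooth complete metric $\bar g$ on $M$ with $R_{\bar g}\ge1$.
\end{theorem}

\subsection{Background and earlier proofs}

Gromov \cite[Section 3.6.1]{Gromov} conjectured that the statement holds with
some dimensional constant in place of $(n-1)/n$. For orientable
three-manifolds, Balacheff, Gil Moreno de Mora Sard\`a and Sabourau
\cite{BGM} obtained a first constant, and Chen \cite{Chen} reached the value
$2/3$ by means of $\mu$-bubbles. Chen's metrics on
$\R^2\times\mathbb T^{n-2}$, combined with an obstruction of Gromov
\cite{GromovMetric}, show that $(n-1)/n$ cannot be lowered. Wang and Zhu
treated orientable manifolds of dimensions four to seven in \cite{WZ1}, again
with $\mu$-bubbles, and the general case in \cite{WZ2}.

The proof in \cite{WZ2} is the one closest to ours, and we owe the overall
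plan to it. That plan is to find an entire graph in a band on whose edges a
tangent profile blows up, to change the graph metric conformally, and to gain
completeness by stretching the vertical variable before the equation is
solved. Our existence argument, by barriers and the continuity method on
doubles, also follows \cite{WZ2}.

Several other ingredients have earlier sources. The scalar curvature identity
for graphs is due to Schoen and Yau \cite{SY}. So is the use of a capillary
term, which Brendle and Wang \cite{BW} exploited to work in all dimensions.
The conformal factor $(1+|df|^2)^{-1/(n-1)}$ was applied to minimal graphs by
G.~Wang and Y.~Zhang \cite{WangZhang}. The tangent profile comes from Gromov's
$\mu$-bubbles \cite{Gromov}. Gradient estimates by the maximum principle with
a cutoff depending on the height go back to Korevaar \cite{Korevaar}.

\subsection{Outline of the proof}

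Let $s\ge1$ be a smoothed distance function. For a small $\mu>0$ and a rapidly
increasing sequence $T_j$, we solve
\[
 \Div_g\frac{\nabla f}{W}=\frac1s\tan\Bigl(\mu\log\frac{\phi(f)}{s}\Bigr),
 \qquad W=\sqrt{1+|df|_g^2},\qquad
 \phi(t)=\sum_{j=1}^\infty\frac{t}{t+T_j}.
\]
Up to a constant factor, the metric of Theorem~\ref{thm:main} is
\begin{equation}\label{eq:metric}
 \widetilde g=\phi(f)^{-2}\,W^{-2/(n-1)}\,(g+df\otimes df).
\end{equation}
The argument is simpler than that of \cite{WZ2} in three respects.

First, we keep the metric $g$ and use the ordinary mean curvature. In
\cite{WZ2}, the metric is first changed conformally, the product is given a
weight, and the graph has prescribed weighted mean curvature. The weighted
scalar curvature of the graph is then bounded by a frame computation with
several completions of squares. Here one application of the Cauchy--Schwarz
inequality suffices (Lemma~\ref{lem:conformal}), and the constant $(n-1)/n$
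appears as the condition for a binary quadratic form to be positive definite.

Second, the gradient estimate is obtained by minimizing $W^{-1}+\kappa f$ for
a constant $\kappa$ (Proposition~\ref{prop:gradient}). It involves no spatial
cutoff, and it uses no derivative of $\phi$ beyond the first.

Third, the vertical function $\phi$ is explicit. In \cite{WZ2} it is built
from a global majorant of the gradient, partitions of unity and an ordinary
differential equation. We only need to take $T_j$ large. The region
$\{T_j/4\le f\le T_j/2\}$ then has $\widetilde g$-width at least $j$, which
gives completeness.

No lemma of \cite{WZ1,WZ2} is assumed. Apart from textbook Riemannian
geometry and linear Schauder theory, we use two published results: the
smoothing of Lipschitz functions and the interior H\"older estimate for the
gradient. Each is stated where it is needed.

\subsection*{Organization of the paper}

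The equation is set up in Section~\ref{sec:band}. The gradient estimate is
proved in Section~\ref{sec:gradient} and the curvature estimate in
Section~\ref{sec:scalar}. In Section~\ref{sec:existence} we solve the
equation, and in Section~\ref{sec:proof} we choose the $T_j$ and deduce
Theorem~\ref{thm:main}.

\section{The band and the prescribed mean curvature}\label{sec:band}

Let $(M^n,g)$ satisfy the hypotheses of Theorem~\ref{thm:main}, and write
$\beta=n-1$. We begin with the same smoothing step as \cite[Lemma 2.1]{WZ2}.

\begin{lemma}\label{lem:scale}
There are a constant $C>\beta/n$ and a smooth proper function
$s:M\to[1,\infty)$ with $|ds|_g\le1$ and $R_g\ge Cs^{-2}$.
\end{lemma}

\begin{proof}
Pick $C>\beta/n$ and $\ell>1$ with $\ell^2C<\mathcal C_\infty(g)$. Then
$r^2R_g\ge\ell^2C$ off a compact set, on which $R_g$ has a positive minimum.
Hence $(r+a)^2R_g\ge\ell^2C$ on all of $M$ for some $a\ge\ell$. By
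\cite[Theorem 1]{AFMR}, a Lipschitz function on a Riemannian manifold can be
uniformly approximated by smooth functions, with an arbitrarily small increase
of the Lipschitz constant. So there is a smooth $\rho$ with $|\rho-r|\le1$ and
$|d\rho|_g\le\ell$. The function $s=(\rho+1+a)/\ell$ satisfies
$s\ge(r+a)/\ell$ and has all the stated properties.
\end{proof}

For $0\le v\le1$, consider the quadratic form
\[
 q_v(\xi,\eta)=C\xi^2-2v\,\xi\eta+\Bigl(1+\frac v\beta\Bigr)\eta^2 .
\]
Clearly $q_0$ is positive definite, and so is $q_1$, because $Cn/\beta>1$.
Since $q_v=(1-v)q_0+vq_1$, we can fix $\mu\in(0,\frac12]$ such that
\begin{equation}\label{eq:mu}
 q_v(\xi,\eta)\ge4\mu(\xi^2+\eta^2)\qquad\text{for all }v\in[0,1].
\end{equation}
Put $\Lambda=e^{\pi/(2\mu)}$. Until Section~\ref{sec:proof}, $(T_j)_{j\ge1}$
is any sequence with
\begin{equation}\label{eq:T}
 T_1\ge\frac{2n^3\Lambda}{\mu},\qquad T_{j+1}\ge2T_j .
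\end{equation}

\begin{lemma}\label{lem:phi}
The function $\phi(t)=\sum_{j\ge1}t/(t+T_j)$ is a smooth increasing
diffeomorphism of $(0,\infty)$. It satisfies
\begin{gather}
 \phi\le\frac{2t}{T_1},\qquad t\phi'\le\phi,\qquad t^2|\phi''|\le\phi
 \qquad\text{on }(0,\infty),\label{eq:phi-slow}\\
 \phi\le j+1,\qquad \phi'\ge\frac1{4T_j}
 \qquad\text{on }(0,T_j].\label{eq:phi-j}
\end{gather}
\end{lemma}

\begin{proof}
Since $\sum1/T_j\le2/T_1$, we have $\phi\le2t/T_1$, and the series and its
termwise derivatives converge uniformly on bounded intervals. The terms
$\phi_j=t/(t+T_j)$ satisfy
\[
 t\phi_j'=\frac{T_j}{t+T_j}\,\phi_j,\qquad
 t^2\phi_j''=-\frac{2tT_j}{(t+T_j)^2}\,\phi_j .
\]
This gives $\phi'>0$ and the rest of \eqref{eq:phi-slow}. As
$\phi(T_j)\ge j/2$, the function $\phi$ is onto. Finally, for $t\le T_j$ we
have $\phi\le j+\sum_{i>j}T_j/T_i\le j+1$ and $\phi'\ge\phi_j'\ge1/(4T_j)$.
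\end{proof}

We shall solve our equation on auxiliary manifolds as well as on $M$. From now
on, $(N,g,s)$ denotes an arbitrary Riemannian $n$-manifold without boundary
together with a smooth function $s\ge1$. The constants $\mu$, $\Lambda$ and
the function $\phi$ stay the same for all such triples. On the band
\[
 \mathscr S=\bigl\{(x,t)\in N\times(0,\infty):
 \Lambda^{-1}s(x)<\phi(t)<\Lambda s(x)\bigr\}
\]
define
\[
 b(x,t)=\frac1{s(x)}\tan\Bigl(\mu\log\frac{\phi(t)}{s(x)}\Bigr),
 \qquad P=s^{-2}+b^2 .
\]
Note that $2|b|/s\le P$. Differentiation gives
\begin{equation}\label{eq:b}
 b_t=\mu\,\frac s\phi\,\phi'P\ge\frac\mu\Lambda\,\phi'P>0,
 \qquad d_xb=-\Bigl(\frac bs+\mu P\Bigr)ds .
\end{equation}
A \emph{solution on $(N,g,s)$} is a smooth function $f$ whose graph lies in
$\mathscr S$ and which satisfies
\begin{equation}\label{eq:pde}
 H[f]:=\Div_g\frac{\nabla f}{\sqrt{1+|df|_g^2}}=b(x,f(x)).
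\end{equation}
When a solution is given, $b$, $P$ and the derivatives of $b$ are evaluated
along its graph.

\section{Graph geometry and a gradient estimate}\label{sec:gradient}

\subsection{Identities for graphs}

For $f\in C^\infty(N)$, write $H=H[f]$ and
\[
 G=g+df\otimes df,\quad W=\sqrt{1+|df|_g^2},\quad V=\frac{\nabla f}W,\quad
 A=\frac{\Hess_gf}W,\quad \omega=d\log W .
\]
Here $\nabla$ and $\Ric$ refer to $g$, and $\nabla^G$ is the gradient of $G$.
The graph of $f$ in $(N\times\R,g+dt^2)$ has induced metric $G$, unit normal
$(V,-W^{-1})$, second fundamental form $A$ and mean curvature $H$. Directly
from the definitions,
\begin{equation}\label{eq:basic}
 G^{ij}=g^{ij}-V^iV^j,\qquad \omega=A(V,\cdot),\qquad V(f)=W-W^{-1},\qquad
 |df|_G=|V|_g<1 .
\end{equation}
We include the proof of the following classical identities.

\begin{lemma}\label{lem:identities}
Every $f\in C^\infty(N)$ satisfies
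\begin{align}
 R_G&=R_g-2\Ric(V,V)+H^2-|A|_G^2,\label{eq:gauss}\\
 W\Delta_Gf&=H,\label{eq:lapf}\\
 -W\Delta_GW^{-1}&=|A|_G^2+\Ric(V,V)+V(H).\label{eq:jacobi}
\end{align}
\end{lemma}

\begin{proof}
The first is the Gauss equation. The volume density of $G$ is $W$ times that
of $g$, so $W\Delta_Gu=\Div_g(W\nabla^Gu)$ for every $u$. By \eqref{eq:basic},
$W\nabla^Gf=V$, which proves \eqref{eq:lapf}. Next,
\[
 \nabla_iV^j=A_{ik}g^{kj}-\omega_iV^j=A_{ik}G^{kj},
\]
and therefore $\nabla_VV=\nabla^G\log W=-W\nabla^GW^{-1}$. Commuting
derivatives, we obtain
\[
 -W\Delta_GW^{-1}=\Div_g(\nabla_VV)
 =\nabla_iV^j\,\nabla_jV^i+\Ric(V,V)+V(\Div_gV),
\]
which is \eqref{eq:jacobi}.
\end{proof}

\subsection{The gradient estimate}

For $j\ge1$, set $K_j=\{x\in N:s(x)\le\Lambda(j+1)\}$. The band condition and
\eqref{eq:phi-j} show that every solution satisfies
\begin{equation}\label{eq:proper}
 \{f\le T_j\}\subset K_j .
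\end{equation}
When $K_j$ is compact, put
\begin{equation}\label{eq:B}
 B_j=1+\frac{4\Lambda}\mu\max_{K_j}\bigl(s+s^2|\Ric|_g+|ds|_g\bigr),
\end{equation}
with $B_j=1$ if $K_j$ is empty. Neither $K_j$ nor $B_j$ depends on the
sequence $(T_i)$.

\begin{proposition}\label{prop:gradient}
Let $f$ be a solution on $(N,g,s)$, and suppose that $K_j$ is compact. Then
\[
 W\le2B_jT_j\qquad\text{on }\{f\le T_j/2\}.
\]
\end{proposition}

\begin{proof}
Write $T=T_j$, $B=B_j$ and $\kappa=1/(BT^2)\le1$. By \eqref{eq:proper}, the
set $\{f\le T\}$ is compact, and we may assume that it is not empty. Let $p$
minimize $Z=W^{-1}+\kappa f$ over this set. We claim that $Z(p)\ge\kappa T$.

This is clear if $f(p)=T$. Otherwise $p$ is an interior minimum, and
\eqref{eq:lapf} and \eqref{eq:jacobi} give
\[
 0\le W\Delta_GZ=\kappa H-|A|_G^2-\Ric(V,V)-V(H)\qquad\text{at }p .
\]
Differentiating \eqref{eq:pde} yields
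\begin{equation}\label{eq:VH}
 V(H)=d_xb(V)+b_t\,(W-W^{-1}).
\end{equation}
We have $|H|\le sP$ and $1\le s^2P$. Also $|d_xb|_g\le P|ds|_g$, by
\eqref{eq:b} and $\mu\le\frac12$. Hence, at $p$,
\[
 b_t\,(W-1)\le|H|+|\Ric|_g+|d_xb|_g\le\bigl(s+s^2|\Ric|_g+|ds|_g\bigr)P .
\]
On the other hand, $b_t\ge\mu P/(4\Lambda T)$ by \eqref{eq:b} and
\eqref{eq:phi-j}. It follows that $W(p)\le1+(B-1)T\le BT$. Thus
$Z(p)\ge1/(BT)=\kappa T$, as claimed.

On $\{f\le T/2\}$ we conclude that $W^{-1}\ge\kappa(T-f)\ge1/(2BT)$.
\end{proof}

\section{Scalar curvature of the conformal graph metric}\label{sec:scalar}

In this section we work on $M$, with the function $s$ of
Lemma~\ref{lem:scale}, and we write $v=|V|_g\in[0,1)$.

\begin{proposition}\label{prop:scalar}
If $f$ is a solution on $(M,g,s)$, then the metric \eqref{eq:metric} satisfies
$R_{\widetilde g}\ge\mu\Lambda^{-2}$.
\end{proposition}

The proposition rests on an inequality that holds for every graph.

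\begin{lemma}\label{lem:conformal}
For any $f,u\in C^\infty(M)$, the metric $\widetilde g=e^{-2u}W^{-2/\beta}G$
satisfies
\begin{equation}\label{eq:conformal}
 e^{-2u}W^{-2/\beta}R_{\widetilde g}\ge
 R_g+\Bigl(1+\frac v\beta\Bigr)H^2+2V(H)+2\beta\Delta_Gu-\beta^3|du|_G^2 .
\end{equation}
\end{lemma}

\begin{proof}
By the formula for a conformal change, the left side equals
\[
 R_G+2\Delta_G(\log W+\beta u)-\frac{\beta-1}\beta\,|\omega+\beta\,du|_G^2 .
\]
Since $\Delta_G\log W=-W\Delta_GW^{-1}+|\omega|_G^2$, the identities
\eqref{eq:gauss} and \eqref{eq:jacobi} give
\[
 R_G+2\Delta_G\log W=R_g+H^2+|A|_G^2+2|\omega|_G^2+2V(H).
\]
Young's inequality gives
$\frac{\beta-1}\beta|\omega+\beta\,du|_G^2
\le|\omega|_G^2+(\beta-1)\beta^2|du|_G^2$.
So it remains to show that $|A|_G^2+|\omega|_G^2\ge vH^2/\beta$.

Take a $g$-orthonormal basis in which $G^{-1}$ is diagonal. By
\eqref{eq:basic}, its entries $\gamma_i>0$ have sum $n-v^2$. Moreover
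$H=\sum_i\gamma_iA_{ii}$. Using \eqref{eq:basic} again, and then the
Cauchy--Schwarz inequality, we find
\[
 |A|_G^2+|\omega|_G^2=G^{ij}\bigl(G^{kl}+V^kV^l\bigr)A_{ik}A_{jl}
 =\sum_{i,k}\gamma_iA_{ik}^2\ge\frac{H^2}{n-v^2}.
\]
As $n\ge3$, the function $v(n-v^2)$ is increasing on $[0,1]$, so it is at most
$\beta$ there. Hence $1/(n-v^2)\ge v/\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scalar}]
Apply Lemma~\ref{lem:conformal} with $u=\psi(f)$, where $\psi=\log\phi$.
By \eqref{eq:VH}, \eqref{eq:b} and $|ds|_g\le1$,
\[
 2V(H)\ge-2v\,|d_xb|_g\ge-2v\,\frac{|H|}s-2\mu P .
\]
Together with $R_g\ge Cs^{-2}$ and \eqref{eq:mu}, this shows that the first
three terms on the right of \eqref{eq:conformal} add up to at least
\[
 q_v\bigl(s^{-1},|H|\bigr)-2\mu P\ge2\mu P .
\]

We turn to the last two terms. By \eqref{eq:phi-slow}, $0<\psi'\le1/t$ and
$|\psi''|\le2/t^2$. By the band condition, \eqref{eq:phi-slow} and
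\eqref{eq:T}, we have $s<\Lambda\phi(f)\le\varepsilon f$ with
$\varepsilon=\mu/n^3<1$. Since
$\Delta_Gu=\psi'(f)H/W+\psi''(f)|df|_G^2$ and $|df|_G<1$, it follows that
\[
 2\beta\Delta_Gu-\beta^3|du|_G^2
 \ge-\frac{2\beta|H|}f-\frac{4\beta+\beta^3}{f^2}
 \ge-\varepsilon(5\beta+\beta^3)P\ge-\mu P .
\]

The right side of \eqref{eq:conformal} is thus at least $\mu P\ge\mu s^{-2}$.
Therefore
$R_{\widetilde g}\ge\mu W^{2/\beta}\phi(f)^2s^{-2}\ge\mu\Lambda^{-2}$.
\end{proof}

\section{Entire graphs in the band}\label{sec:existence}

For a solution $f$ on $(N,g,s)$, put $\vartheta=\mu\log(\phi(f)/s)$. Then
$|\vartheta|<\pi/2$ and $sH=\tan\vartheta$. We first keep the graph away from
the edges of the band.

\begin{lemma}\label{lem:barrier}
Let $\zeta\in C_c^\infty(N)$ with $0\le\zeta\le1$. There is $\tau\in(0,1)$
such that every solution on $(N,g,s)$ satisfies
$|\vartheta|\le\frac\pi2-\tau\zeta$. The number $\tau$ depends only on $\mu$,
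$\phi$, $\zeta$, and on $g$ and a $C^2$ bound for $s$ over $\supp\zeta$.
\end{lemma}

\begin{proof}
For $|c|\le\pi$ and $|\sigma|\le1$, let
$F_{c,\sigma}=\phi^{-1}\bigl(s\,e^{(c-\sigma\zeta)/\mu}\bigr)$. These
functions are uniformly bounded in $C^2$ over $\supp\zeta$, so
$s\,|H[F_{c,\sigma}]|\le L$ there for some $L$. Choose $\tau\in(0,1)$ with
$\cot\tau>L$.

Suppose that $\vartheta+\tau\zeta$ exceeds $\pi/2$ somewhere. This can only
happen in $\supp\zeta$, so the function attains its maximum
$c\in(\pi/2,\pi)$ at some $p\in\supp\zeta$. Then $f\le F_{c,\tau}$, with
equality at $p$. Hence $sH[f]\le sH[F_{c,\tau}]\le L$ at $p$. But
$\vartheta(p)>\pi/2-\tau$, so $sH[f]=\tan\vartheta>\cot\tau>L$ at $p$, a
contradiction. In the same way, comparison with $F_{c,-\tau}$ excludes a
minimum $c<-\pi/2$ of $\vartheta-\tau\zeta$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $N_1\subset N_2\subset\cdots$ be open sets with union $N$, and let
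$s_k\ge1$ be smooth functions converging to $s$ in
$C^\infty_{\mathrm{loc}}(N)$. Let $f_k$ be a solution on $(N_k,g,s_k)$.
Suppose that on each compact set $|df_k|_g$ is bounded uniformly for large
$k$. Then a subsequence of $(f_k)$ converges in $C^\infty_{\mathrm{loc}}(N)$
to a solution on $(N,g,s)$.
\end{lemma}

\begin{proof}
Work in a relatively compact coordinate ball, with $k$ large. By the band
condition, the $f_k$ take values in a fixed compact subinterval of
$(0,\infty)$. By Lemma~\ref{lem:barrier}, $|\vartheta_k|\le\pi/2-\tau$ with
$\tau>0$ independent of $k$. So the functions $b_k$ associated with $s_k$, and
their derivatives of each order, are uniformly bounded along the graphs.

In coordinates, \eqref{eq:pde} reads $\partial_iJ^i(x,Df_k)=h_k$. Here
$J(x,\xi)$ is a fixed smooth map, $(\partial J^i/\partial\xi_l)$ is positive
definite, and the $h_k$ are uniformly bounded. For such an equation,
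\cite[Theorem 13.1]{GT} provides an exponent $\alpha>0$ and an interior
$C^{1,\alpha}$ bound for any $C^2$ solution. Both depend only on $J$, the
domains, and sup bounds for the solution, its gradient and the right side.
Schauder estimates then give uniform interior bounds for all derivatives of
$f_k$. A diagonal subsequence converges in $C^\infty_{\mathrm{loc}}(N)$. The
bounds on $\vartheta_k$ pass to the limit, so the limit has its graph in
$\mathscr S$ and satisfies \eqref{eq:pde}.
\end{proof}

\begin{proposition}\label{prop:closed}
If $N$ is closed, then there is a solution on $(N,g,s)$.
\end{proposition}

\begin{proof}
Let $I$ be the set of $\lambda\in[0,1]$ for which there is a solution on
$(N,g,s^\lambda)$. The constant $f=\phi^{-1}(1)$ shows that $0\in I$.

The band condition is open in $(\lambda,f)\in[0,1]\times C^{2,1/2}(N)$. At a
solution, the linearization of $f\mapsto H[f]-b(x,f)$ is
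\[
 w\longmapsto\Div_g\bigl(W^{-1}\nabla^Gw\bigr)-b_t\,w .
\]
This operator is elliptic and self-adjoint, and it is negative definite
because $b_t>0$. So it is an isomorphism $C^{2,1/2}(N)\to C^{0,1/2}(N)$. By
the implicit function theorem and elliptic regularity, $I$ is open in $[0,1]$.

Fix $j$ with $\phi^{-1}(\Lambda\max_Ns)\le T_j/2$. For every $\lambda\in I$,
a solution satisfies $f\le T_j/2$ on all of $N$. Since the functions
$s^\lambda$ are bounded in $C^1$, Proposition~\ref{prop:gradient} bounds
$|df|_g$ independently of $\lambda$. By Lemma~\ref{lem:compact}, $I$ is
closed. Hence $1\in I$.
\end{proof}

\begin{proposition}\label{prop:entire}
With $s$ as in Lemma~\ref{lem:scale}, there is a solution on $(M,g,s)$.
\end{proposition}

\begin{proof}
For large $k$, let $N_k=\{s<k\}$, and choose a regular value $a>k$ of $s$.
The double of the compact manifold $\{s\le a\}$ is closed. Using a cutoff
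function, extend $g$ and $s$ from $\{s\le k\}$ to a metric and a smooth
function $\ge1$ on this double. Proposition~\ref{prop:closed} gives a solution
there, which restricts to a solution $f_k$ on $(N_k,g,s)$.

Given a nonempty compact set $E\subset M$, fix $j$ with
$\phi^{-1}(\Lambda\max_Es)\le T_j/2$. For large $k$, the set $N_k$ contains
both $E$ and the compact set $K_j\subset M$, and $f_k\le T_j/2$ on $E$.
Proposition~\ref{prop:gradient}, applied on $N_k$, gives
$|df_k|_g\le2B_jT_j$ on $E$. Now apply Lemma~\ref{lem:compact} with $s_k=s$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $s$, $\mu$ and $\Lambda$ as in Section~\ref{sec:band}. Since $s$ is
proper, the sets $K_j\subset M$ are compact. The numbers $B_j$ in
\eqref{eq:B} are determined by $g$, $s$ and $\mu$ alone. We may therefore
choose $(T_j)$ satisfying \eqref{eq:T} and
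\begin{equation}\label{eq:choice}
 T_j\ge32\,j^2(j+1)^2B_j\qquad\text{for all }j\ge1 .
\end{equation}
Let $f$ be a solution given by Proposition~\ref{prop:entire}, and define
$\widetilde g$ by \eqref{eq:metric}. By Proposition~\ref{prop:scalar},
$R_{\widetilde g}\ge\mu\Lambda^{-2}$.

It remains to check completeness. Since $\beta\ge2$, we have
$W^{1/\beta}\le W^{1/2}$. So on $\{f\le T_j/2\}$,
Proposition~\ref{prop:gradient}, \eqref{eq:phi-j} and \eqref{eq:choice} give
\[
 |df|_{\widetilde g}=\phi(f)\,W^{1/\beta}\,|df|_G
 \le(j+1)\sqrt{2B_jT_j}\le\frac{T_j}{4j}.
\]
Let $j$ be so large that $f(o)\le T_j/4$. A path starting at $o$ must then
have $\widetilde g$-length at least $j$ by the time it first reaches
$\{f=T_j/2\}$. Hence the open $\widetilde g$-ball of radius $j$ about $o$ lies
in $\{f<T_j/2\}$, and so in $K_j$ by \eqref{eq:proper}. Every
$\widetilde g$-bounded set is therefore relatively compact, and $\widetilde g$
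is complete. The metric $\bar g=\mu\Lambda^{-2}\,\widetilde g$ is smooth and
complete, and $R_{\bar g}\ge1$.
\end{proof}

\end{document}
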